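# Complete 5/7-EFX allocations for four types of agents

Claude

*Autonomous unpublished manuscript*

## 1. The result

There are n agents with non-negative additive valuations over m indivisible goods. An allocation is **α-EFX** if v_i(X_i) ≥ α·v_i(X_j − h) for all agents i, j and all h ∈ X_j. Agents with the same valuation form a *type*.

**Previous results.** Exact EFX allocations exist for three agents [7] and for three types [11]. The case of four agents is open, although it is settled for at most nine goods [1]. For complete allocations, the following factors are known:

- 0.618 for any number of agents [3, 9].
- 2/3 for seven agents [2], for eight agents [10], and for four types. The last is the main theorem of HV, Mehta and Nimbhorkar [12].
- 1/√2 ≈ 0.7071 for any number of agents, announced by HV [13]. An earlier version of [13] proves 0.6477.

Better factors are known if goods may stay unallocated [5, 8, 12, 17]. To my knowledge, 1/√2 is the best previous factor for complete allocations, even for four agents.

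**Theorem.** *Every additive instance with any number of agents and at most four types has a complete 5/7-EFX allocation.*

Here 5/7 ≈ 0.7143. The gain over 1/√2 is small, and I claim no improvement for five or more types. The proof is self-contained.

**Method.** We first price the goods and find an EFX partial allocation that leaves over at most three expensive goods, however many agents there are. We then place those goods by a case analysis.

The pricing adapts the hierarchy argument of Barman, Krishnamurthy and Vaish [4], replacing an agent's spending by the maximin value of a type. Related rescalings appear in [9, 13], and [13] also lets utilities decrease in a controlled way. We also use leximin partitions [16], minimal envied subsets [8], and envy-cycle elimination [14, 15].

We may assume m > n, since otherwise singletons suffice. We may also assume that all values are positive: add ε to every value and let ε → 0, using that there are finitely many allocations. "We are done" means that a complete 5/7-EFX allocation exists.

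## 2. Prices and initial bundles

Type t has n_t agents and valuation v_t. Given prices p, let μ_t(A) be the largest possible minimum price of a part in a partition of A into n_t parts.

**Lemma 1.** The valuations can be rescaled so that, with p(h) = max_t v_t(h), there are a partition (A_t) of the goods and a rooted forest on the types such that:

1. v_t = p on A_t.
2. μ_t(A_t) = 1 for roots, and μ_t(A_t) > 1 for other types.
3. Each non-root t has a *tie good* z_t ∈ A_t, valued at its price by the parent of t, with μ_t(A_t − z_t) ≤ 1.

*Proof.* Call a scaling λ and a partition *feasible* if each good goes to a type maximizing λ_t v_t, and every μ_t(A_t) ≥ 1.

Feasible pairs exist. Fix sizes |A_t| ≥ n_t and maximize Σ_t Σ_{h∈A_t} log v_t(h). The dual variables of this transportation problem give λ, which we then scale up. Feasibility is a closed condition and bounds each λ_t away from zero. So we can fix a feasible λ minimizing Σλ_t.

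For a feasible partition, call t *tight* if μ_t(A_t) = 1. Draw an arc s → t if s values some good of A_t at its price. Every type is reachable from a tight type, since otherwise the unreachable types could be scaled down slightly. Let d(t) be the distance from the tight types. Choose the partition to minimize the number of tight types, then to maximize Σd(t), then to minimize Σd(t)|A_t|. Take a shortest-path forest, with z_t witnessing the arc into t.

Suppose μ_t(A_t − z_t) > 1, and move z_t to the parent of t. The partition stays feasible and no type becomes tight, so the tight set is unchanged. Every new arc enters the parent from a type at distance at least d(t) − 1. So no distance decreases, and by our choice none changes. But Σd(t)|A_t| decreases, a contradiction. ∎

A good is **large** if its price exceeds 0.544, and **small** otherwise. Let β(X) be the largest price of a proper subset of X. Call X **light** if β(X) ≤ 1. The **waste** of a bundle is its price minus its value to its owner. A set of goods with zero waste is **pure**.

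A light set containing two large goods is a pair. If its price is at most 1.4, both goods cost at most 0.856 and the cheaper costs at most 0.7.

**Lemma 2.** Each A_t contains n_t disjoint light bundles of price at least 1, with the following properties.

- For a root, nothing is left over and some bundle has price 1.
- For a non-root, the leftover has price at most 1. If it contains a large good, then all goods in the bundles cost at least as much as that good, and {z_t} is a bundle.

*Proof.* For a root, take a leximin partition. If a proper subset of a bundle had price above 1, moving an omitted good to the cheapest bundle would improve the partition.

For a non-root, take n_t bundles of price above 1, using as few goods as possible and, subject to that, with maximum total price. They are light, and no leftover good is dearer than a used good. By Lemma 1(3), z_t lies in some bundle X, and X − z_t together with the leftover costs at most 1. The claims follow. ∎

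Give these **initial bundles** to the agents. Fix a root type ρ and one of its bundles R of price 1. An agent is **low** while she holds an initial bundle of price at most 1.4. A type is low if it has a low agent.

If a low type has a large leftover good, add it to one of that type's low bundles. The resulting **reclaimed** bundle is pure, is worth more than 1.544, and has β ≤ 1.4.

Let Λ be the set of types that still have a large leftover good. These types are not low, and |Λ| ≤ 3. Unallocated goods are **loose**, and **ℓ** is the number of loose large goods. Initially ℓ = |Λ|.

## 3. States and moves

### Terminology

The **level** u_t is the least value held by an agent of type t. A fixed agent attaining it is the type's **leader**.

Type t **covets** a set S if v_t(S) > 1.4u_t. It **blocks** Y if it covets a proper subset of Y. A set that no type blocks is **safe**. If all bundles are safe, the allocation is 5/7-EFX. A type of level at least 10/7 blocks no set with β ≤ 2.

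Put ψ_t(g) = 1.4u_t − v_t(g). We use the following fact throughout.

> If t blocks X + g, then v_t(X) > ψ_t(g). If also t does not covet X, then v_t(T) > ψ_t(g) for some T ⊊ X, so ψ_t(g) < β(X).

A non-low agent of value u **craves** a loose good g if 1.4u − v(g) < 1. Non-low agents will have u > 1.36, so a craver has u < 10/7 and v(g) > 0.904.

A **cheap** bundle is a light bundle of price at most 1.904 held by a non-low agent. No type of level above 1.36 covets it.

We use three operations.

- **Shedding** Y means discarding its small goods, cheapest first, until it is safe. This succeeds if its large goods form a safe set. If anything is discarded, a *last blocker* k (a type that blocked just before the last step) values the result above 1.4u_k − 0.544. This is at least u_k when u_k ≥ 1.36.
- If p(T) > 0.96, obtain **T°** by discarding cheapest goods while the price stays above 0.96. If T is uncoveted and every ψ_t(g) ≥ 0.96, then T° + g is safe.
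- Type t **reaches** k if there is a path from t to k, possibly of length zero, on which each type covets the next leader's bundle. In a **shift**, an agent of t gives up her bundle and takes the first coveted bundle, its owner takes the next, and so on. The last agent receives a new bundle.

### Admissible states

A partial allocation is **admissible** if (A1) and (A2) hold.

**(A1)** All bundles are safe and have β ≤ 2. Low types value every proper subset of a bundle at most 1.4. Loose goods cost at most 1.

**(A2)** Each non-low agent has value above 1.36 and holds a bundle of one of three forms.

- **Extended:** a pure *core* plus an *extra* good e, with v(e) > 0.4 and p(e) ≤ 1. The core is a single good, or a pair of large goods of total price at most 1.4, or a set with at most one large good and no good of price above 1.
- **Plain:** a pure singleton worth more than 1.4, or a light set of large goods worth more than 1.74 with waste at most 0.26.
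- **Big:** three large goods, each of price at most 1, together worth more than 1.904.

There is one *exception*. If ℓ ≤ 1 and a non-low agent holds a singleton of price below 10/7, we also allow any such singleton worth more than 1.4, and any bundle worth at least 10/7.

The initial allocation is admissible. In a non-low initial bundle with several goods, the cheapest good is the extra.

**Replacing an extra.** Let g be a loose large good worth at most 0.456 to every low type. Suppose the owner of an extended bundle has v(g) > v(e), and either v(g) > 0.544 or her core has no small good. She replaces e by g, then discards small core goods, cheapest first, while her value stays above 10/7.

Every proper subset of the new core costs less than 0.885. Non-low types have ψ_t(g) > 0.904, and 0.885 + 0.456 < 1.4. Her value stays at least the minimum of its old value and 10/7. So admissibility is preserved.

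### The four moves

We apply these moves in order of priority.

**Swap.** Let g be as above. Suppose the owner of an extended bundle has v(g) > 0.544, and either she craves g or her extra is small. If v(g) > v(e), replace the extra. Otherwise she craves g and her core costs less than 0.525. She then takes the plain pair {e, g}, worth more than 1.8.

**Serve.** Let g be loose, and suppose its highest value x among low types exceeds 0.4. Give it as an extra to a low agent of such a type. Choose the owner of R only if she is the last low agent of her type.

- If g is large, discard core goods, cheapest first, while the value stays above 1.36.
- If g is small, discard small core goods, cheapest first, while the value stays above 1.4. Call the result **topped up**. It has β ≤ 1.544.

The core costs at most 1.4, and each proper subset T of it has p(T) + x ≤ 1.4. So (A1) holds for low types. For small g, non-low types have ψ_t(g) > 1.36 > p(T). For large g we have p(T) ≤ 1.36 − x, which suffices if x ≥ 0.456. If x < 0.456, then every craver of g holds a singleton, since no Swap applies. Non-low types then have ψ_t(g) ≥ 0.96 > p(T).

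When neither Swap nor Serve applies, all cravers hold singletons, and ψ_t(g) ≥ 0.96 for all t and all loose g.

**Absorb.** A craver of g whose singleton is uncoveted adds g to it.

**Exit.** Suppose type C blocks X_s + g for a low agent s, and the type of s covets the singleton of C's leader. Take T ⊊ X_s with v_C(T) > ψ_C(g). The leader takes T° + g, worth more than 1.4u_C − 0.04, and s takes the singleton. The released goods cost less than p(X_s) − 0.96.

We use Exit only when ℓ ≤ 2 or in a final step, so its result falls under the exception.

No move increases ℓ, and moves preserve admissibility. Each move lowers ℓ, removes a low agent, or improves an extra. So the moves terminate in a **reduced** state, which has these properties.

- **(R1)** Low types value each loose good at most 0.4.
- **(R2)** An agent with a small extra values each loose good at most 0.544.
- **(R3)** Each craver holds a singleton of price below 10/7, coveted by a type of level below 1.021. If X is light and uncoveted, only a type whose leader craves g can block X + g.
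- **(R4)** If such a type blocks X_s + g for a low agent s, then the type of s does not covet that leader's singleton.

### Bookkeeping

A Serve or Swap may exchange one large good of an initial pair for a loose large good. Call the result a **traded pair**. It has price at most 1.885 and waste below 0.5, also after further Swaps. When it is created, the released good is pure for its owner and costs less than 0.72.

Initial, reclaimed and topped-up bundles and traded pairs are **simple**. A move on a simple bundle either lowers ℓ or produces a simple bundle. A non-light simple bundle belongs to a type outside Λ and has β ≤ 1.544, and its large goods are pure.

Call an extended bundle, other than a traded pair, **irregular** if its extra is large and either v(e) ≤ 0.544 or its core contains a small good. All admissible states with ℓ ≥ 1 in this proof satisfy the following.

- **(B1)** All irregular bundles belong to one type, and their cores cost at most 1.4. There is at most one big bundle.
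- **(B2)** If two types are low, at most |Λ| − ℓ bundles are neither light nor simple.

Indeed, a bundle becomes irregular only in a Serve or Swap that lowers ℓ. If |Λ| ≤ 2, this happens at most once before ℓ = 0. If |Λ| = 3, it happens only in type ρ. A big bundle is created only in the last step before Section 4 is applied. Finally, two low types force |Λ| ≤ 2, and while two types are low, a step adds a bundle to the count in (B2) only when it lowers ℓ.

**Lemma 3.** We are done in either of these situations.

(a) The allocation is 5/7-EFX, and each agent values each loose good at most 0.4 times her own bundle.

(b) All bundles are safe, ℓ = 0, and each agent is low or has value above 1.36.

*Proof.* For (a), which is the argument of [15], repeatedly eliminate envy cycles and give a loose good to an unenvied agent. Each agent values the enlarged bundle at most 1.4 times her own. For (b), Serve small goods as long as possible, which lowers no value, and apply (a). ∎

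We use Lemma 3 without comment once all large goods are placed.

## 4. One loose large good

Let g be the loose large good, and write ψ_t = ψ_t(g).

**Lemma 4.** Suppose all values exceed 1.36, all bundles are safe, p(g) ≤ 1, and some light bundle X is uncoveted. Suppose each agent of value below 10/7, except possibly the owner of X, holds an extended bundle or a cheap singleton. Then we are done.

*Proof.* Apply Swap or Absorb to cravers other than the owner of X. No value falls. If a large good remains when there is no such craver, add it to X. ∎

**Lemma 5.** In an admissible state with ℓ = 1 and no low agent, we are done.

*Proof.* Apply Swaps and replace extras whenever allowed. When neither is possible, let the owner of a big bundle exchange her worst good for g if she prefers g. If an uncoveted light bundle ever exists, use Lemma 4. Otherwise the exception is not in force, and nobody craves g when a big bundle is changed, so that change is safe. The process terminates. Assume that ℓ is still 1.

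**Step 1: we may assume that every type satisfies**

  ψ_t ≥ min(u_t, 10/7).  (1)

This holds if v_t(g) ≤ 0.544 or u_t > 1.74. Otherwise the leader has an extended bundle with 0.544 < v(g) ≤ v(e). If its core has no small good, the core's price c exceeds 0.904, because no bundle is cheap. Then ψ_t ≥ 1.4c + 0.4v(e) > 1.48.

So a violating leader holds an irregular bundle with a small good. By (B1), all other types satisfy (1). Give her g, and discard small goods, cheapest first, while her value stays above 10/7.

If no small good remains, she holds at most three goods, each of price at most 1. This set is safe, since nobody craves g. If a small good remains, she values each proper subset at most 10/7. Her core then costs less than 0.682, and its proper subsets cost less than 0.341. So another type values each proper subset of her bundle at most max(1.7, 1.341 + v_t(g)), and does not block it by (1). In both cases we are done.

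**Step 2: a cycle.** We may assume that X + g is unsafe for every leader's bundle X. Choose a blocker for each X as follows. If X contains a small good, its large goods together with g form a safe set, because nobody craves g. Shed X + g to a set Y_X and choose a last blocker. For any other X, choose any blocker.

Draw an arc from the chosen type to the owner of X. These arcs contain a cycle, possibly a loop.

Suppose a bundle X on the cycle contains a small good. Start at its owner and follow the cycle. Each leader takes the next bundle, until we meet one who values Y_X at least min(u_t, 10/7). She takes Y_X. The chosen blocker of X qualifies, so the walk stops.

By (1), every level stays at least min(u_t, 10/7), so the old bundles remain safe. A leader whose value fell either holds Y_X or prefers her new bundle to it. We are done.

**Step 3: some bundle on the cycle contains a small good.** Suppose not. Call an arc k → j *coveting* if k covets X_j. For any other arc, ψ_k < β(X_j) ≤ 2.

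The owner of an extended bundle on the cycle has v(g) ≤ v(e). So ψ ≥ 1.4c + 0.16, where c is the price of her core. For extended and plain bundles it follows that

  ψ_j ≥ 1.4p(X_j) − 1.364.  (2)

The owner of a big bundle has ψ ≥ 1.4u − u/3 > 2. Her outgoing arc is therefore coveting, and leads to a bundle of price above 2.665. That bundle is not irregular, so its owner has u > 2.2 and ψ > 2. The next bundle costs more than 3 and is a singleton. From there on all arcs are coveting and prices increase. So no big bundle is on the cycle.

Every waste on the cycle is now at most 0.456, except for at most one irregular bundle, whose waste is at most 0.6. Along a coveting arc, u_j > 1.4u_k − waste(X_j). So the level rises by more than 0.088, except on entering the irregular bundle. There it falls by less than 0.056, and it rises if u_k ≥ 1.5. Hence not all arcs are coveting.

Let i be entered by a non-coveting arc. Then X_i is extended and not light. We claim that

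  β(X_i) < min(ψ_i, 1.96u_i − 1.364).  (3)

If the core is one good, then β(X_i) = c < u_i − 0.4 and u_i > 1.4. If it is a pair whose dearer good costs h, then β(X_i) ≤ h + 1, c > h + 0.544 and u_i > h + 0.944 > 1.488. Both cases give (3).

Follow the cycle from i to the next non-coveting arc j → i′. Either X_i is the irregular bundle or u_i > 1.544, so levels increase on the way to j. Thus j = i or p(X_j) > 1.4u_i. By (2) and (3), β(X_i) < ψ_j < β(X_{i′}). This cannot hold all around the cycle. ∎

**Lemma 6.** Suppose a reduced state has a low agent, and X + g is unsafe for every low bundle X. (Here ℓ is arbitrary.) Then the types are two low types A, B, with low leaders a, b, and two types C, D whose leaders crave g. Moreover:

- A covets the singleton of C's leader, and B covets that of D's leader.
- D blocks X_a + g, and C blocks X_b + g.

*Proof.* By (R3), some craver's singleton is coveted by a low type A. Some craving type D blocks X_a + g. By (R4), its singleton is coveted by a different low type B. Some craving type C blocks X_b + g. By (R4), B does not covet its singleton. So C ≠ D, and since there are only four types, A covets it. ∎

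**Proposition 7.** In an admissible state with ℓ ≤ 1, we are done.

*Proof.* Reduce the state. By Lemmas 3 and 5, we may assume that ℓ = 1 and that we are in the situation of Lemma 6. Then Λ ⊆ {C, D}. By (B2) and symmetry, assume that D ∈ Λ and that every bundle of B and D is light or simple. In particular, all bundles of D are light.

**Case 1: D values a proper subset T of some bundle Z of type B above 1.344.** Then Z is reclaimed or topped up, and p(T) ≤ 1.544. Give D's leader the safe set T° + g. She values it above 1.344 − 0.584 + 0.96 = 1.72. Give her singleton to the owner of Z.

Since p(T°) > 0.96, at most one large good of Z is released. It is pure for B and costs at most 1. Serve it to b, which is safe because its value exceeds 0.456. As p(X_b) < 1.021, no large good is released, and ℓ = 0.

**Case 2: otherwise.** Add D's favourite small loose good h to X_a, which is safe. If there is no such good, read v_D(h) = 0.

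Take T ⊊ X_b with v_C(T) > ψ_C, and put Y = T° + g. Then Y is safe and v_C(Y) > u_C. Let Z be D's favourite among Y and all bundles of types A and C. Then v_D(Z) > 0.96 + v_D(h).

Give Z to D's leader and her singleton to b. If Z belonged to type C, its owner takes Y. If it belonged to type A, its owner takes the singleton of C's leader, who takes Y.

Every agent except D's leader keeps at least her type's old level. D's leader does not envy Y or any former bundle of A or C. She values proper subsets of all other bundles at most 1.344 = 1.4·0.96. Finally, v_D(h) ≤ 0.4v_D(Z), and the released goods cost less than 0.07. Lemma 3(a) applies. ∎

## 5. Two loose large goods

A **simple state** is an admissible state with ℓ = 2 of one of two kinds:

- |Λ| = 2, and it is reached from the initial allocation by moves.
- |Λ| = 3, and it is reached by moves from the pair outcome of Section 6.

In the first kind all bundles are simple. In the second kind, pure singletons may also have changed hands, and there is one **tie pair**. This is a light pair worth more than 1.904, and more than 1.96 if its owner's type is in Λ. In that kind, some non-low agent has value at most 1.904.

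By Proposition 7, we may assume the state is reduced. Let g, g′ be the loose large goods. We have three further facts.

- **(S1)** Every bundle costs less than 1.4 times its value. So levels increase along coveting paths, and each type is reached from a **source**, a type whose leader's bundle is uncoveted. A light bundle of price above 1.904 is pure or is the tie pair.
- **(S2)** If a traded pair exists, one of g, g′ costs less than 0.72. Such a good is never craved, and a Serve that takes it without lowering ℓ releases another. It is also too cheap to lie in the tie pair.
- **(S3)** If |Λ| = 2, the owner of R holds R or a topped-up version, which we also call R. She is low whenever ρ is low.

Call a bundle **roomy** if it has at most one large good and no good of price above 1. Thus R is roomy.

**Pair exit.** Suppose an agent holds a pure light bundle of price between 1.904 and 2.15, and values {g, g′} above 1.744. Suppose the owner of a roomy bundle values her bundle above 1.904. The first agent takes {g, g′}, the second takes the first's bundle, and the roomy bundle is released. Both new bundles are plain and ℓ ≤ 1, so we are done.

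**Proposition 8.** In a reduced simple state with a low agent, we are done.

*Proof.* **Preparation.** Suppose a craver values {g, g′} at least 10/7, and a type coveting her singleton has a low agent with a roomy bundle. Give {g, g′} to the craver and the singleton to that agent. Proposition 7 then applies, by the exception. Call this a *double exit*. A low bundle X with X + g unsafe has a proper subset of price above 0.96, so it is roomy.

Suppose g is unsafe on every low bundle. In the situation of Lemma 6, g′ is pure for C or D by (R1), so a double exit applies. We may therefore assume that each of g, g′ is safe on some low bundle. If they are safe on two different bundles, we are done. So assume that there is a low agent s, of type A, such that *both goods are safe on X_s, and neither is safe on any other bundle*.

Suppose a leader with singleton {z} craves both goods. A double exit applies unless s is the only low agent of any type coveting {z}, and X_s is a singleton. In that case give {g, g′} to the craver and add z to X_s. Nobody covets {z} any more, and we are done. So assume that no leader craves both.

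Consequently, any uncoveted light bundle other than X_s is blocked by two distinct craving types C, D, one for each good. Suppose this bundle is low and of type B. By (R4), the remaining type covets both singletons, and all its low bundles are safe for g. That type is therefore A. In particular, *s is the only low agent of A*.

**Case 1: A reaches every type that blocks X_s + g + g′.**

Type A values proper subsets of this set at most 1.8, which all its non-low agents tolerate. If no other type blocks the set, give it to s. Otherwise shed it, ignoring type A. If this succeeds, shift from s to a last blocker and give her the result. In both cases we are done.

If shedding fails, take a minimal set Y of the remaining goods that is coveted by a type k ≠ A. It is a pair of price at most 2.4, or a triple of price at most 2.856. A triple occurs only if X_s is a pair of large goods. Exactly one large good is left outside Y, and it costs at most 1.

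Let X_k be the bundle of k's leader. It is not topped up, since (R2) would give v_k(Y) ≤ 1.944. It is not reclaimed, since then A = ρ, X_s = R and p(Y) ≤ 2. So X_k is light and costs less than 2.04. If Y is a pair, X_k is cheap.

Suppose a type B ≠ A of level above 1.36 covets X_k. Then Y is a triple, and u_B < 1.46. In this case s is the only low agent, all levels exceed 1.088, and there are no cravers. So every light bundle other than X_s is coveted and costs more than 1.523. A leader in Λ of value below 1.46 has a pure light bundle, so B ∉ Λ. By (S3), B = ρ. Also v_k({g, g′}) > 2.665 − 0.856 > 1.8. A pair exit with R applies.

Otherwise A covets X_k directly. Give Y to k's leader and X_k to s. There are three possibilities.

- Another low agent exists. Then k is C or D, and the state is admissible by the exception.
- No low agent remains and X_k is now uncoveted. Lemma 4 applies.
- No low agent remains and A still covets X_k. Then X_k is plain and Y is big.

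In the first and third, Proposition 7 applies.

**Case 2: a type k not reached by A blocks X_s + g + g′.**

Let B be a source reaching k, and let X be its leader's bundle. There are two configurations.

*(I) X is light.* The other two types are the craving types C, D, and A covets both singletons. So k = B. Both loose goods are craved, so by (S2) there are no traded pairs.

*(II) X is not light.* Then B is not low, the other two types form Λ, and s is the only low agent. Neither type of Λ is a source, since that would require two further craving types. A type other than B reached from B has level above 1.96, so it does not block X + g or X + g′. Type B does not block them either, by (R2) or because X is reclaimed.

In both configurations, A reaches every blocker of X + g or X + g′.

**Case 2a: k ≠ B, or B values both loose goods at most 0.544.** If k = B, then u_B < 2.088/1.4 < 1.5, and B values X_s + g′ at least u_B.

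In (I), let C be the type blocking X + g, through a subset T ⊊ X. Give T° + g to C's leader, her singleton to s, and X_s + g′ to B's leader.

If B is low, then u_B < 1.8/1.4. The released goods cost less than 0.4, and Lemma 3(a) applies. Otherwise we check that no large good h is released. If T° had several goods, replacing its cheapest by h would contradict lightness. If it had one, X would be a pair worth more than 1.5. So we are done.

In (II), if k ≠ B then 1.96 < u_k < 3/1.4. So B covets k's bundle directly and u_B < 1.544. Thus X is topped up whether or not k = B.

If k ≠ B and β(X) > 1.4, then X is roomy and v_k({g, g′}) > 1.744. A pair exit applies.

Otherwise shift from B's leader to k, and give k the set X_s + g′. If only A blocks X + g, give X + g to s. If another type blocks it, shed it ignoring A, and shift from s to a last blocker, who takes the result. Shedding succeeds because X has at most one large good, or two of price at most 0.856 each.

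No low agent remains, and A values the new proper subsets containing g at most 1.8. If k ≠ B, her value stays above 1.744, and all bundles have β ≤ 2.4 < 1.4·1.744. We are done.

**Case 2b: k = B, and its preferred loose good, say g, is worth more than 0.544 to it.**

Now s is the only low agent. By (R2), X is an initial pair, the tie pair, or reclaimed. In (I), p(X_s) < 1.021. In (II), X_s = R.

Take a minimal coveted proper subset of X + g. It has the form T + g with p(T) > 0.96. It is safe and omits exactly one good h of X.

Suppose p(h) > 1. Then X is a reclaimed pair, and T is one good of price at most 1. So T + g is coveted by a craver. Also u_B > 1.96, which gives v_B(g′) > 0.744. Give {h, g′} to B's leader, T + g to the craver, and her singleton to s. Release R and apply Proposition 7.

Suppose instead that p(h) ≤ 1. Give T + g to B's leader and release h. Her bundle is worth more than 1.5. It is extended unless X was the tie pair, in which case v_B(g) > 0.87 and it is plain.

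If v_A(h) > 0.4, Serve h to s. This is safe because all other types have level above 1.4. It leaves ℓ = 1, and Proposition 7 applies.

If v_A(h) ≤ 0.4, repeat the argument of Case 1 with g′ and h. A shift from s can now reach B through the coveted bundle T + g. Any other type not reached by A has level above 2.16 and cannot block. If shedding fails, Y is a pair of price below 2.021. So u_k < 1.45, and X_k is cheap and coveted by A. After the exchange Lemma 4 applies, unless the remaining good costs more than 1. That happens only in (I), where X_k is a singleton, and s can keep the good with it. ∎

**Proposition 9.** In a reduced simple state with no low agent, we are done.

*Proof.* There are no cravers, so either loose good is safe on any uncoveted light bundle. We may assume there is at most one such bundle.

Suppose the owner of a cheap bundle values a loose good above 0.544. By (R2) she holds a singleton or a pair of large goods. Adding the good gives an extended or big bundle, and Proposition 7 applies. Assume this does not occur.

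If |Λ| = 2, there is then no traded pair. Its first released good would either still be loose or have produced a second traded pair. So g, g′ are the original leftovers, and the types of Λ have no cheap bundle.

Call a type **high** if its leader's bundle is light and costs more than 1.904. Its level then exceeds 1.904. There are one or two other types, P and possibly Q. Their leaders' bundles X_P, X_Q are cheap, topped up or reclaimed, and at most one is reclaimed. Apart from that one, their owners value each loose good at most 0.544.

These bundles have β ≤ 1.544 and price at most 2.4. So only Q can block X_P + g, and only P can block X_Q + g. The same holds for g′.

We can always place one good without lowering a level. If both X_P + g and X_Q + g are unsafe, one of the bundles, say X_P, is topped up. Shed X_P + g and give it to Q, and give X_Q to P. The second good could go on an uncoveted light bundle of price above 1.904. So assume there is none. Every high type is then reached from P or Q.

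**Case 1: X_Q is reclaimed.** Then P = ρ.

If v_P(X_Q) ≥ u_P, shed R + g + g′. This succeeds because there are no cravers. If nothing is discarded, the owner of R takes the set. Otherwise shift from her to a last blocker, starting with X_Q if necessary.

If v_P(X_Q) < u_P, both X_Q + g and X_Q + g′ are safe. Let h be the extra of X_Q. Its owner keeps her core and her two favourites among h, g, g′. Add the third, w, to R and shed. Only P can block R + w, because ψ_Q(w) ≥ 1.4u_Q − p(h) > 1.6. So the owner of R keeps at least u_P.

Another agent can object only to a set {h₁, g, g′}, where h₁ is one of two core goods and costs at most 0.856. Such an agent has value between 1.4 and 2.04, and values g or g′ above 0.544. So her bundle is light, pure and not cheap. It is coveted, necessarily by P, and she values {g, g′} above 1.8. Make a pair exit with R instead.

**Case 2: neither bundle is reclaimed.** Suppose each of P, Q values the other's bundle at least its own level. Exchange the bundles, add one loose good to each, and shed. We are done.

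Otherwise we may assume that both goods are safe on X_P, and that P blocks X_Q + g if Q exists. Then X_Q is topped up and v_P(X_Q) ≥ u_P. So a shift from P can reach every type. If shedding X_P + g + g′ succeeds, we are done.

If it fails, X_P has two large goods or a good of price above 1, so β(X_P) ≤ 1.4. Take a minimal coveted set Y of the remaining goods, coveted by a type k.

Suppose P reaches k. Then Y is not a pair. As there are no cravers, such a pair would contain a good of price z > 1 from X_P. But P values the pair at most u_P + 0.544, and any other type reached by P has 1.4u_k > z + 1. So Y is big and u_k < 3/1.4. Shift from P to k and give Y to k. The shifted bundles become plain, and Proposition 7 applies.

Otherwise Q reaches k. Shift from Q to k and give k the set X_P + g′. If k = Q, her value does not fall. If k ≠ Q, her level was above 1.96 and stays above 1.744, so she tolerates β ≤ 2.44.

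Discard small goods from X_Q + g, cheapest first, while P blocks it or β > 2.44. Give the result to P's leader. If the last discard was caused by P, she keeps her level. If it was caused by β, the discards after the first total less than 0.104, so all discards total at most 0.544. Since P blocked X_Q + g, she again keeps her level. We are done. ∎

## 6. Three loose large goods

Let |Λ| = 3. The forest of Lemma 1 is a tree rooted at ρ, the only low type. Each edge has a tie good, held as a singleton, which both endpoints value at its price. That price exceeds 1.4.

**Tie shifts.** An agent s of the tree's current root can give up her bundle while an agent of any type k receives a new one. Pass the tie goods one step toward the root along the path to k. Afterwards the same structure holds with k as the root.

Apply only Swap and Serve, until neither applies. These moves do not touch the tie goods. Now (R1) holds, all cravers hold singletons, and all ψ_t(g) ≥ 0.96. Every bundle has β ≤ 1.96, and ρ values its proper subsets at most 1.885. By Proposition 7, assume ℓ ≥ 2. Let s be the original owner of R.

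**Single placements.** Suppose an agent holds an initial bundle worth at most 1.36. We can use her to place any one loose large good. Add it to her bundle if that is safe, and otherwise apply Absorb or Exit. No value falls, and the released goods cost less than 0.4.

Let w_t be the minimum of 10/7, the prices of the tie goods, and the values of the agents of type t other than s. In this section, shedding uses w_t in place of u_t. Suppose a tie shift gives type k a set that is safe in this sense and is worth at least w_k > 1.36 to it. By the bounds above, all bundles are then safe.

**Case 1: another agent s′ has value at most 1.36.** Then s is low too. If ℓ = 2, make two single placements. Let ℓ = 3, put w_ρ = 1, and form R + g + g′ from two loose large goods.

While ρ values a proper subset above 1.4, pass to that subset. By (R1), this keeps g and g′ and discards total price below 0.4. If the result is safe for the levels w_t, give it to s and make a single placement with s′.

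Otherwise shed it. If shedding fails, some k ∈ Λ values a pair of the remaining goods above 1.4w_k. Give that pair to k by a tie shift. This is the *pair outcome* treated below.

If shedding succeeds, give the result Y to a last blocker k ∈ Λ by a tie shift. She values Y above 10/7. If the last discarded good costs at most 0.5, her value exceeds 1.46. If it costs more, it was the last good of R, and Y = {g, g′} is worth more than 1.96.

Now ℓ = 1. Apply Swap and Serve again, leaving Y alone. If ℓ becomes 0, we are done. If some agent still has value at most 1.36, make a single placement. Otherwise go to Case 2, with s the owner of Y and the w_t recomputed.

**Case 2: every agent other than s has value above 1.36.** Add all loose large goods to X_s. No other bundle has lost large goods on balance, so this set has at most four large goods. Each costs at most 1.

Shed the set. If nothing is discarded and it is safe, s takes it. If shedding otherwise succeeds, give the result to a last blocker by a tie shift. In both cases we are done.

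If shedding fails, take a minimal set Y of the remaining goods that some type k values above 1.4w_k. It is a pair or a triple. Give it to k by a tie shift.

The state is admissible. In particular, if ρ is still low, it values each good of Y at most 0.4, except possibly the large good of R. If Y is a triple, it is big and ℓ ≤ 1, so Proposition 7 applies. If Y is a pair, we have the pair outcome.

**The pair outcome.** The new bundle is the tie pair, and ℓ ≤ 2. By Proposition 7, assume ℓ = 2. Then no other bundle has gained a large good, so every other bundle is simple or a tie singleton.

Since 1.4w_k < 2, some non-low agent holds a bundle worth less than 10/7. (If k = ρ, then ρ is not low, since it values the pair above 1.4.) Moves that preserve ℓ leave that bundle unchanged or cheap. So this is a simple state, and Propositions 8 and 9 apply.

**Proof of the Theorem.** The initial allocation is admissible, with ℓ = |Λ| ≤ 3. For ℓ ≤ 1 use Proposition 7. For ℓ = 2, reduce the state and use Propositions 7, 8 and 9. For ℓ = 3 use this section. ∎
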